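\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\B{\mathbb{B}}
\newcommand\E{\mathcal{E}}
\newcommand\PP{\mathcal{P}}
\newcommand\e{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Bernstein-Walsh inequalities over exponential manifolds]{Bernstein-Walsh inequalities over exponential manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real $k\times d$ matrix with columns ${\bf x}_1,\dots,{\bf x}_d$, put $m=k+d$, and let
$K=\{(e^{z_1},\dots,e^{z_k},e^{{\bf x}_1\cdot z},\dots,e^{{\bf x}_d\cdot z}):z\in\Delta^k\}$, where $\Delta^k$ is the unit polydisk. Let $E_n(X)$ be the best constant in the inequality $\|P\|_{\Delta^m}\le E_n(X)\|P\|_K$ for polynomials of degree at most $n$. For every $X$ satisfying a Diophantine condition on determinants, and so for almost every $X$, we prove
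$$\log E_n(X)=\frac dk\Big(\frac{k!}{m!}\Big)^{1/k}n^{m/k}\log n+O(n^{m/k}).$$
The case $k=1$ is the theorem of Kadyrov and Lawrence on exponential curves. We also find the asymptotics of the largest order of vanishing of a polynomial along $K$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Delta^j$ for the closed unit polydisk in $\C^j$, $\PP_n(j)$ for the polynomials of degree at most $n$ in $j$ complex variables, and $\|\cdot\|_D$ for the supremum norm on $D$. Fix $k,d\ge1$ and put $m=k+d$. To a real $k\times d$ matrix $X$ with columns ${\bf x}_1,\dots,{\bf x}_d$ we attach the $k\times m$ matrix $A=(I_k\ X)$, the map
$$\exp_X(z)=(e^{z_1},\dots,e^{z_k},e^{{\bf x}_1\cdot z},\dots,e^{{\bf x}_d\cdot z}),\qquad z\in\C^k,$$
and the compact set $K=\exp_X(\Delta^k)$. The columns of $A$ are always assumed linearly independent over $\Z$, so that $\|\cdot\|_K$ is a norm on polynomials. Set
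$$E_n(X)=\sup\{\|P\|_{\Delta^m}:P\in\PP_n(m),\ \|P\|_K\le1\},\qquad e_n(X)=\log E_n(X).$$
Then $E_n(X)$ is the best constant in the Bernstein-Walsh inequality
$$|P(w)|\le \|P\|_K\,E_n(X)\exp(n\log^+\max_i|w_i|),\qquad P\in\PP_n(m),\ w\in\C^m.$$

Earlier work on $e_n$ concerns curves, that is, $k=1$. Following their study \cite{CP03} of the graph of $e^z$, Coman and Poletsky \cite{CP10} proved $e_n(x)=\frac12n^2\log n+O(n^2)$ for Diophantine numbers $x$. Non-real $x$ are treated in \cite{KS18}. Kadyrov and Lawrence \cite{KL16} proved
\begin{equation}\label{eqn:KL}
e_n({\bf x})=\frac{n^{d+1}}{(d-1)!(d+1)}\log n+O(n^{d+1})
\end{equation}
for Diophantine ${\bf x}\in[-1,1]^d$. Related inequalities on exponential curves and on products of curves are found in \cite{BBL10,Br18}. We extend \eqref{eqn:KL}, with the exact constant and the same precision, to every dimension $k$. Put
$$\theta=(k!/m!)^{1/k}.$$
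The lower estimate comes from the dimension count of \cite{CP03,KL16}.

\begin{thm}\label{thm:lower}
For every $X$ we have $e_n(X)\ge\frac dk\,\theta\, n^{m/k}\log n-O(n^{m/k})$.
\end{thm}

We call $X$ \emph{Diophantine} if there are $\epsilon_0,\mu>0$ such that
\begin{equation}\label{eqn:dioph}
|\det(AQ)|\ge\epsilon_0\|Q\|^{-\mu}\quad\text{for every $Q\in\Z^{m\times k}$ of rank $k$.}
\end{equation}
If $k=1$ or $d=1$, then $X$ is a vector ${\bf x}$, and \eqref{eqn:dioph} is the usual polynomial lower bound for $\dist({\bf q}\cdot{\bf x},\Z)$, as assumed in \cite{KL16}. Our main result is the matching upper estimate.

\begin{thm}\label{thm:main}
If $X$ is Diophantine, then
\begin{equation}\label{eqn:main}
e_n(X)\le\frac dk\,\theta\, n^{m/k}\log n+O(n^{m/k}),
\end{equation}
with an implied constant depending only on $X$. In particular, \eqref{eqn:main} is true for almost every $X$, and for every $X$ with algebraic entries such that the maximal minors of $A$ are linearly independent over $\Q$.
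\end{thm}

For the last sentence, note that by the Cauchy-Binet formula $\det(AQ)$ is a nontrivial integer combination of the maximal minors of $A$. In the algebraic case \eqref{eqn:dioph} is therefore Liouville's inequality. Also, $\det(AQ)$ is a nonzero integer polynomial in $X$ of degree at most $k$. So in a fixed cube the set where $|\det(AQ)|<t$ has measure $O(t^{1/k})$ by \cite{BG73}, and the Borel-Cantelli lemma applies.

For $k=1$ the two theorems give \eqref{eqn:KL}. For the surface $(e^{z_1},e^{z_2},e^{\sqrt2z_1+\sqrt3z_2})$, for example, they give $e_n=\frac1{2\sqrt3}n^{3/2}\log n+O(n^{3/2})$.

Let $\omega_n(X)$ be the largest order of vanishing of $P\circ\exp_X$ at $0$, for $0\ne P\in\PP_n(m)$. Zero estimates on algebraic groups \cite{Ph86} determine $\omega_n(X)$ up to a constant factor. Our proof identifies the factor.

\begin{thm}\label{thm:mult}
If $X$ is Diophantine, then for every $B>0$
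$$\omega_n(X)=\theta n^{m/k}\big(1+O((\log n)^{-B})\big).$$
\end{thm}

Beyond curves and hypersurfaces, the determinants in \eqref{eqn:dioph} cannot be replaced by linear forms.

\begin{thm}\label{thm:example}
For all $k,d\ge2$ there are a matrix $X$ and $\epsilon_0,\mu>0$ such that $\dist(X{\bf q},\Z^k)\ge\epsilon_0\|{\bf q}\|^{-\mu}$ for all nonzero integer vectors ${\bf q}$, the same holds for $X^T$, and \eqref{eqn:main} fails.
\end{thm}

As in \cite{CP10,KL16}, we apply a differential operator with constant coefficients to $P\circ\exp_X$. For curves its symbol is an explicit Lagrange polynomial on the set of frequencies. For $k\ge2$ there is no such formula, and the degree needed for interpolation depends on the position of the points. A cubic grid of $M$ points needs degree about $kM^{1/k}$, whereas we must reach the smallest conceivable value $(k!M)^{1/k}$. We first interpolate with a logarithmic loss in the degree. For trigonometric polynomials we then remove the loss by a sliding argument. Finally we return to algebraic polynomials through the complex Monge-Amp\`ere operator. The proof uses that $X$ is real.

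The upper estimates are proved in \S\ref{sec:upper}. The lower estimates and Theorem~\ref{thm:example} are proved in \S\ref{sec:lower}.

\section{Upper estimate}\label{sec:upper}

In this section $X$ is Diophantine and $n$ is large. We put
$$\ell=\log n,\quad R=n^{d/k},\quad \tau=nR=n^{m/k},\quad \eta=\tfrac14\min(1,d/k),\quad L_0=(n+R)n^\eta,$$
so that $L_0n^\eta\le2\tau n^{-2\eta}$. A quantity is $\ell^{O(1)}$ if it lies between two fixed powers of $\ell$. We write $\B(r)$ for the closed Euclidean ball of radius $r$ about $0$, $|S|$ for the volume of $S$, and $\e(t)=e^{2\pi it}$. Ellipsoids are centered at $0$. A trigonometric polynomial $p(x)=\sum_{\xi\in\Z^k}\hat p(\xi)\e(\xi\cdot x)$ has \emph{spectrum} $\supp\hat p$ and norm $\|p\|=\|p\|_{\R^k}$.

Let $\Sigma=\{t\in\R^m:t_i\ge0,\ \sum t_i\le1\}$. Theorem~\ref{thm:main} will be deduced from the following estimate.

\begin{prop}\label{prop:key}
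For every $B>0$ there is $C_*>0$ such that, for large $n$, all polynomials $F$ on $\C^k$ of degree at most $(1-\ell^{-B})\theta\tau$ satisfy
$$\|F\|_{\Delta^k}\le e^{C_*\tau}\max_{\alpha\in n\Sigma\cap\Z^m}|F(A\alpha/n)|.$$
\end{prop}

Its proof needs five lemmas. We first record two consequences of \eqref{eqn:dioph}. If $i\le k$ and $\gamma_1,\dots,\gamma_i\in\Z^m\cap\B(t)$ are linearly independent, then
\begin{equation}\label{eqn:wedge}
|A\gamma_1\wedge\dots\wedge A\gamma_i|\gg t^{-\mu},
\end{equation}
as one sees by adding standard basis vectors.

Secondly, $X^T$ is Diophantine. Indeed, the rows of $A'=(-X^T\ I_d)$ span $\ker A$. Given $Q'\in\Z^{m\times d}$ of rank $d$, choose $Q\in\Z^{m\times k}$ of rank $k$ with $Q^TQ'=0$ and $\|Q\|\ll\|Q'\|^d$. The Hodge star is an isometry, so $|\det(A'Q')|/v(Q')\asymp|\det(AQ)|/v(Q)$, where $v\ge1$ is the volume spanned by the columns.

\subsection*{Interpolation with a logarithmic loss}

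Let $\Gamma$ be a lattice in a real vector space of dimension $r\le m$, with volume normalized so that $\Gamma$ has covolume $1$. Let $V$ be a symmetric convex body in that space, and $\pi$ a linear map to $\R^j$, where $1\le j\le m$. We call $(\Gamma,V,\pi)$ \emph{$\mu$-regular} if $\pi V\subset\B(n^\mu)$ and
$$|\pi\gamma_1\wedge\dots\wedge\pi\gamma_i|\ge(sn)^{-\mu}$$
whenever $s\ge1$, $i\le j$ and $\gamma_1,\dots,\gamma_i\in\Gamma\cap sV$ are linearly independent. Let $M(V)=\#(\Gamma\cap V)$, let $1/N(V)$ be the least $V$-norm of a nonzero vector of $\Gamma$, and put
$$D(V)=\max\{M(V)^{1/j},N(V)\}.$$
The \emph{size} of a polynomial $F$ on $\C^j$ is $\max\{\deg F,\log\|F\|_{\Delta^j}\}$.

\begin{lem}\label{lem:lagrange}
There is $B=B(m,\mu)$ such that, for large $n$, every $\mu$-regular triple admits a polynomial $F$ of size at most $D(V)\ell^B$ with $F(0)=1$ and $F(\pi\gamma)=0$ for $0\ne\gamma\in\Gamma\cap V$.
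\end{lem}

\begin{proof}
We use the standard bounds $M(3V)\ll M(V)\le(2N(V)+1)^r$, and $M(V)\asymp|V|$ when $\Gamma\cap V$ spans the space. Regularity gives $M(V)\le n^{O(1)}$. An affine substitution with coefficients at most $n^{O(1)}$ multiplies the size by $O(\ell)$.

If $j=1$, take $F(x)=\prod(1-x/\pi\gamma)$. For $j\ge2$ we use induction on $r$, the case $r=0$ being trivial. Call $V$ \emph{degenerate} if $\Gamma\cap V$ does not span. In that case we restrict to its span and apply the induction hypothesis.

Call a nondegenerate $V$ \emph{long} if $M(V)\le(3N)^j$, where $N=N(V)\ge1$. In that case let $\gamma_0$ be a shortest vector. Pass to the quotient $(\bar\Gamma,\bar V)$ by $\R\gamma_0$, and compose $\pi$ with the orthogonal projection to $(\pi\gamma_0)^\perp\cong\R^{j-1}$. A vector of $\bar\Gamma$ of norm $t$ has a lift in $\Gamma$ of norm at most $t+1/(2N)$. Hence the quotient triple is $3\mu$-regular and $N(\bar V)\le2N$. Each point of $\bar\Gamma\cap\bar V$ has at least $N$ lifts in $3V$, so $M(\bar V)\ll M(V)/N\ll N^{j-1}$. Thus $D(\bar V)\ll N$. We obtain $F$ by multiplying the polynomial of the quotient triple by
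$$\prod_{0<|i|\le N}\Big(1-\frac{x\cdot\pi\gamma_0}{i|\pi\gamma_0|^2}\Big).$$

Now let $V$ be neither degenerate nor long. Then $r>j$, and by regularity $\pi V$ contains a ball of radius $n^{-O(1)}$. Put $V_\nu=\{v\in V:\nu\pi v\in\pi V\}$ for $\nu\ge1$. The central fibre of $\pi|_V$ has the largest volume, and each fibre over $\frac12\pi V$ contains a translate of the central fibre scaled by $\frac12$. Therefore $|V_\nu|\ll\nu^{-j}|V|$. Let $\nu\ge2$ be the least power of $2$ for which $V_\nu$ is degenerate or long. It exists because $\pi$ is injective on $\Gamma$. Then
$$D(V_\nu)\le D(V_{\nu/2})=M(V_{\nu/2})^{1/j}\ll D(V)/\nu.$$
Let $F_1$ be the polynomial already constructed for $V_\nu$, of size at most $D(V_\nu)\ell^{B}$.

Using an Auerbach basis, choose linear forms $y_1,\dots,y_j$ with
$$\{\max|y_i|\le1/j\}\subset\pi V\subset\{\max|y_i|\le1\}.$$
For $J=2j\nu+1$, the function $u(y)=\sin(J\arcsin y)/(Jy)$ is a polynomial of degree $J-1$. It satisfies $u(0)=1$ and $|u(y)|\le\min\{1,1/(J|y|)\}$ on $[-1,1]$. Put $F_2=F_1\prod_iu(y_i)^s$ with $s=\lceil D(V_\nu)\ell^{B+2}\rceil$. The product is at most $2^{-s}$ in modulus on $\pi(V\setminus V_\nu)$. So $F_2$ has size at most $D(V)\ell^{B+4}$ and
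\begin{equation}\label{eqn:approx}
F_2(0)=1,\qquad\sum_{0\ne\gamma\in\Gamma\cap V}|F_2(\pi\gamma)|\le\tfrac12.
\end{equation}

We now have \eqref{eqn:approx} for all bodies in dimension $r$, and we apply it to $2V$. The matrix $(F_2(\pi\gamma-\pi\gamma'))$, indexed by $\Gamma\cap V$, then has an inverse of norm at most $2$ on summable sequences. A linear combination of the translates $F_2(\cdot-\pi\gamma')$ is the required $F$.
\end{proof}

\begin{lem}\label{lem:trig}
There is $B_0=B_0(X)$ with the following property. Let $N$ be large, and let $\E\subset\R^k$ be an ellipsoid with semi-axes $N^{d/k}(\log N)^{O(1)}$ and $|\E|\ge N^d(\log N)^{B_0}$. Then there is a trigonometric polynomial $q$ with spectrum in $\E$ such that $q(0)=1$, $q(Xc)=0$ for $c\in\Z^d$ with $0<|c|\le N$, and
$$\log\|q\|\le(N+N^{d/k})(\log N)^{O(1)}.$$
\end{lem}

\begin{proof}
Let $v_1,\dots,v_k$ be the semi-axis vectors of $\E$, and put $s=\lceil(N+N^{d/k})(\log N)^{B_1}\rceil$, with $B_1$ large. Define
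$$y_i(x)=\frac{2\pi v_i\cdot x}{ks},\qquad Y(x)=\max_i|y_i(x)|,\qquad \chi(x)=\prod_{i=1}^k\Big(\frac{\sin y_i(x)}{y_i(x)}\Big)^s.$$
The Fourier transform of $\chi$ is supported in $\E$, and $|\chi|\le\min\{1,Y^{-s}\}$. Consider
$$V=\{(a,c)\in\R^k\times\R^d:|c|\le2N,\ Y(a+Xc)\le2\}.$$
For large $B_1$ this body contains the unit ball and has diameter at most $s(\log N)^{-B_0}$. Its volume is $O(N^ds^k/|\E|)$. Hence $D(V)\ll s(\log N)^{-B_0/k}$. By \eqref{eqn:wedge}, the triple $(\Z^m,V,A)$ is regular, with $N$ in place of $n$ and an exponent depending only on $X$. So if $B_0$ is large enough, Lemma~\ref{lem:lagrange} gives a polynomial $F$ of size at most $s/\log^2N$.

Where $Y\ge2$ we have $|F\chi|\le Y^{-s/2}$. Elsewhere $|F\chi|\le e^{O(s/\log N)}$. Thus $q_1(x)=\sum_{a\in\Z^k}(F\chi)(x+a)$ is a trigonometric polynomial with spectrum in $\E$, and
$$\|q_1\|\le e^s,\qquad |q_1(0)-1|+\sum_{0<|c|\le2N}|q_1(Xc)|\le\tfrac12.$$
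As in the previous proof, we take for $q$ a linear combination of the translates $q_1(\cdot-Xc)$ with $|c|\le N$.
\end{proof}

We fix one $B_0$ that works for both $X$ and $X^T$.

\begin{lem}\label{lem:rough}
\textup{(a)} Let $p$ have spectrum in $\B(R\ell^B)$. Let $\E\subset\R^d$ be an ellipsoid with semi-axes $n\ell^{O(1)}$ and $|\E|\ge n^d\ell^{kB+B_0+1}$. Then for every $x\in\R^k$
$$\|p\|\le e^{L_0}\max_{c\in\E\cap\Z^d}|p(x+Xc)|.$$

\textup{(b)} Let $Z\subset[0,n]^d\cap\Z^d$ be a union of $J=\ell^{O(1)}$ sets of diameter at most $\omega n$, where $\omega=\ell^{O(1)}$, and let $c_0\in Z$. Then there is $q$ with spectrum in a ball $\B(O(J\omega^{d/k}R\ell^{B_0}))$ such that $\|q\|\le e^{L_0}$, $q(Xc_0)=1$, and $q(Xc)=0$ for all other $c\in Z$.
\end{lem}

\begin{proof}
(a) Apply Lemma~\ref{lem:trig} to $X^T$ with $N=2R\ell^B$. For $\xi$ in the spectrum of $p$, the resulting $q$ satisfies
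$$\sum_{c\in\E\cap\Z^d}\hat q(c)\,\e(-\xi\cdot Xc)\,p(x+Xc)=\hat p(\xi)\e(\xi\cdot x).$$
This bounds each $\hat p(\xi)$, and we sum over $\xi$.

(b) Take $q_0$ from Lemma~\ref{lem:trig}, with $N=\omega n$ and $\E$ the smallest admissible ball, and put $q_c=q_0(\cdot-Xc)$. For each of the $J$ sets $Z'$ we choose a factor vanishing at $Xc$ for $c\in Z'\setminus\{c_0\}$. If $c_0\in Z'$, take $q_{c_0}$. Otherwise take $1-\sum_{c\in Z'}q_c$, provided its modulus at $Xc_0$ is at least $\frac12$. If it is not, then $|q_c(Xc_0)|\ge1/(2\#Z')$ for some $c\in Z'$. We then take $q_c(x)(\e(x_i)-\e((Xc)_i))$, which by \eqref{eqn:wedge} has modulus at least $n^{-O(1)}$ at $Xc_0$ for some $i$. The normalized product of the $J$ factors is $q$.
\end{proof}

\subsection*{Removing the loss}

For $I\subset\R^k$, call $b:\Z^d\to\C$ \emph{$(I,L)$-null} if $\supp b\subset[0,n]^d$, $\max|b|=1$, and
$$\Big|\sum_cb(c)\e(\xi\cdot Xc)\Big|\le e^{-L}\qquad\text{for all }\xi\in I\cap\Z^k.$$
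We shall thin out the support of such a sequence until Lemma~\ref{lem:rough}(b) applies. The tool is a discrete form of the doubling of variables used for viscosity solutions \cite{CIL92}.

Put $H=2\cdot20^{d-1}$. An ellipsoid $\E\subset\R^d$ is the unit ball of a Euclidean norm $|\cdot|_\E$. Given $v$ with $|v|_\E=1$, we write $w=w_1v+w'$, with $w'$ orthogonal to $v$ for this norm, and set
$$\E_v=\{w:(w_1/H)^2+400|w'|_\E^2\le1\}.$$
Then $|\E_v|=2|\E|$.

\begin{lem}\label{lem:slide}
Let $p$ have spectrum in $J\subset\B(\tau)$ and $\|p\|=1$, and put $g(c)=p(Xc)$ for $c\in\Z^d$. Suppose that $b$ is $(I+J,L)$-null and $|g|\le e^{-L}$ on $\supp b+\E$. Let $|v|_\E=1$, $0<\omega\le\frac1{10}$ and $L'=\omega^2L/2\ge n$. Then there is $\tilde b$ with $\supp\tilde b\subset\supp b$ satisfying one of the following.
\begin{enumerate}
\item[(i)] $\tilde b$ is $(I+J,L')$-null, and $|g|\le e^{-L'}$ on $\supp\tilde b+\E_v$.
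\item[(ii)] $\tilde b$ is $(I,L')$-null, and every difference $w$ of two points of $\supp\tilde b$ with $|w|_\E\le\frac14$ satisfies $|w_1|\le17H(|w'|_\E+\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Theta(u)=L^{-1}\log\max_c|b(c)g(c+u)|$ for $u\in\Z^d$. Then $\Theta\le0$ everywhere, and $\Theta\le-1$ on $\E$. If $\Theta\le-\frac1{20}$ on $\E_v$, then the restriction of $b$ to $\{|b|\ge e^{-L/40}\}$ satisfies (i).

Otherwise $\Theta(u^*)>-\frac1{20}$ for some $u^*\in\E_v$. Changing the sign of $v$ if necessary, we have $u_1^*\ge0$. Put
$$\psi(u)=8|u'|_\E^2-\tfrac14\Big(1-\frac{u_1}{3H}\Big)^2,\qquad U=\{-\tfrac12\le u_1\le3H,\ |u'|_\E\le\tfrac12\}.$$
Let $\bar u$ maximize $\Theta-\psi$ on $U\cap\Z^d$. The value at $u^*$ exceeds $-\frac1{20}-\frac1{50}+\frac19>\frac1{36}$. The value is at most $\frac1{36}$ at points of $U$ where $u_1\le0$, or $u_1\ge2H$, or $|u'|_\E\ge\frac14$. Hence $\bar u$ is not such a point. It follows that $\Theta(\bar u)\ge\psi(\bar u)\ge-\frac14$, and that $\bar u\pm w\in U$ whenever $|w|_\E\le\frac14$.

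The sequence $b_1(c)=b(c)g(c+\bar u)e^{-L\Theta(\bar u)}$ has maximum modulus $1$. Expanding $p$ shows that it is $(I,L/2)$-null. So its restriction $\tilde b$ to $\{|b_1|\ge e^{-\omega^2L}\}$ is $(I,L')$-null. Let $c,c+w\in\supp\tilde b$ with $|w|_\E\le\frac14$. Then
\begin{align*}
\Theta(\bar u+w)+\Theta(\bar u-w)&\ge L^{-1}\log|b(c)g(c+w+\bar u)\,b(c+w)g(c+\bar u)|\\
&\ge2\Theta(\bar u)-2\omega^2.
\end{align*}
By the maximality of $\bar u$,
$$-2\omega^2\le\psi(\bar u+w)+\psi(\bar u-w)-2\psi(\bar u)=16|w'|_\E^2-\frac{w_1^2}{18H^2},$$
which gives (ii).
\end{proof}

For $d=1$ the next lemma is a finite, quantitative relative of the sampling theorem of Matei and Meyer \cite{MM10} for simple quasicrystals.

\begin{lem}\label{lem:sharp}
Fix $B>0$ and let $n$ be large. Let $S\subset\B(\ell^B)\subset\R^k$ and $W\subset[0,1]^d$ be compact convex sets with $|S|+\ell^{-B}\le|W|$. If $p$ has spectrum in $RS$, then
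$$\|p\|\le\exp(L_0n^\eta)\max_{c\in nW\cap\Z^d}|p(Xc)|.$$
\end{lem}

\begin{proof}
Suppose that $\|p\|=1$ and $|p(Xc)|\le e^{-L}$ on $nW\cap\Z^d$, where $L=L_0n^\eta$. Let $h=\ell^{-kB-1}$. By convexity, $RS+\B(hR)$ contains at most $n^d(|S|+O(h\ell^{(k-1)B}))$ integer points. At least $n^d(|W|-O(h))$ integer points $c$ satisfy $c+\B(hn)\subset nW$. The second number is the larger, so linear algebra gives an $(RS+\B(hR),L)$-null sequence $b$ supported on these points $c$.

We apply Lemma~\ref{lem:slide} repeatedly, in two rounds. Within a round the trigonometric polynomial and $\omega=\ell^{O(1)}$ are fixed. At each step we replace $(b,L)$ by $(\tilde b,L')$, and in case (i) we also replace $\E$ by $\E_v$. Case (ii) will occur only boundedly many times in succession.

Over $O(\log\ell)$ steps, $L$ is multiplied by $\exp(-O(\log^2\ell))$, so it stays above $2L_0$. Case (i) doubles $|\E|$ and changes the semi-axes by bounded factors. By Lemma~\ref{lem:rough}(a) it therefore occurs only $O(\log\ell)$ times. Thus a round ends after $O(\log\ell)$ steps, and the semi-axes remain $n\ell^{O(1)}$. These last two bounds do not depend on the $\omega$ used in that round.

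\emph{First round.} We use $p$ and $\omega=\omega_1$, start from $\E=\B(hn)$, choose $v$ arbitrarily, and stop when (ii) first occurs. The result is a $(\B(hR),L)$-null sequence with support $Z_1$. Split $Z_1$ into $\ell^{O(1)}$ pieces of $\E$-diameter at most $\frac14$. By (ii), each piece splits further into $O(\omega_1^{1-d})$ sets of $\E$-diameter $O(\omega_1)$. So $Z_1+\omega_1\E$ contains at most $\omega_1n^d\ell^{B_1}$ integer points, with $B_1$ independent of $\omega_1$. Take for $\omega_1$ a sufficiently high power of $1/\ell$. Counting dimensions, we find $p_1$ of norm $1$, with spectrum in $\B(hR/\ell)$, such that $p_1(Xc)=0$ at all these points $c$.

\emph{Second round.} We use $p_1$ and $\omega=\omega_2$, and start from the ellipsoid $\omega_1\E$. Let $v$ run through a $\frac1{100H}$-net, of bounded cardinality, of the unit sphere of the current ellipsoid. Whenever (i) occurs we begin again with a net for the new ellipsoid. We stop when (ii) has occurred for every $v$ in one net. Each step reduces the radius of the ball of frequencies by at most $hR/\ell$, so the final sequence $b$ is $(\B(hR/2),2L_0)$-null.

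Let $w$ be a nonzero difference of two points of $\supp b$ with $|w|_\E\le\frac14$. Choosing $v$ in the net closest to $w/|w|_\E$, we get $|w|_\E\ll\omega_2$ from (ii). Hence $\supp b$ is a union of at most $\ell^{B_2}$ sets of diameter at most $\omega_2n\ell^{B_2}$, with $B_2$ independent of $\omega_2$. Take for $\omega_2$ a sufficiently high power of $1/\ell$, and choose $c_0$ with $|b(c_0)|=1$. Lemma~\ref{lem:rough}(b) gives $q$ with spectrum in $\B(hR/2)$ such that
$$1=\Big|\sum_cb(c)q(Xc)\Big|\le n^{O(1)}e^{L_0}e^{-2L_0},$$
a contradiction.
\end{proof}

\subsection*{Return to algebraic polynomials}

We normalize $dd^c=\frac i\pi\partial\bar\partial$ and use three known results.

\begin{enumerate}
\item[(R)] Let $D\subset\R^k$ be a fixed ball, let $D'\subset D$ have $|D'|\ge|D|/2$, and let $z$ range over a fixed bounded subset of $\C^k$. Then $\|F\|_{\Delta^k}\le C^{\deg F}\|F\|_{z+D'}$ for all polynomials $F$. This is the Remez inequality of \cite{BG73} combined with the classical Bernstein-Walsh inequality.
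\item[(C)] If $u,v$ are continuous and plurisubharmonic on $\C^k$ and $U=\{u<v\}$ is bounded, then $\int_U(dd^cv)^k\le\int_U(dd^cu)^k$. This is the comparison principle \cite{BT82}.
\item[(V)] If $\sigma$ is a measure on $\R^k$ of mass $\theta^k$ with bounded, compactly supported density, then $\sigma=(dd^c\phi)^k$ for a locally H\"older continuous plurisubharmonic function $\phi=\theta\log(1+|z|)+O(1)$ on $\C^k$. This is \cite[Theorem~1.1]{Vu18} for $\R\mathbb P^k\subset\C\mathbb P^k$.
\end{enumerate}

The idea that Monge-Amp\`ere mass on $\R^k$ is measured by volumes of convex sets goes back to Bedford and Taylor \cite{BT86}.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put
$$\delta=\ell^{-B},\qquad\epsilon=\delta^2,\qquad\kappa=\epsilon^{-3},\qquad\beta=n^{-\eta},\qquad r=2\sqrt\beta.$$
For $x\in\R^k$ and $t\ge0$ consider the convex set
$$W_t(x)=\{w\in\R^d:(x'-Xw,w)\in\Sigma\text{ whenever }|x'-x|\le t\}\subset[0,1]^d,$$
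and let $\rho_t(x)=|W_t(x)|$. By Fubini's theorem, $\int\rho_0=1/m!$ and $\int(\rho_0-\rho_{2\epsilon})\ll\epsilon$. The measure $\sigma=k!\rho_0\,dx$ has mass $\theta^k$ and is supported on $\Omega=A\Sigma$. Let $\phi$ be given by (V).

Suppose that $\|F\|_{\Delta^k}=1$ and $|F(A\alpha/n)|\le e^{-C_*\tau}$ for all $\alpha\in n\Sigma\cap\Z^m$. We derive a contradiction when the constant $C_*$ is large enough.

\emph{Step 1: regularization.} The function $u=\tau^{-1}\log|F|$ is at most $(1-\delta)\theta\log(1+|z|)$. For $x,y\in\R^k$ put
$$\Phi(x+iy)=\max_{t\in\R^k}\big(u(t+iy)-\kappa|t-x|^2\big),\qquad G_x(z)=F(z)e^{-\tau\kappa\sum_j(z_j-x_j)^2}.$$
Then $u\le\Phi\le(1-\delta)\theta\log(1+|z|)+1$, and (R) gives $\Phi\ge-O(\kappa)$ on bounded sets. The function $\Phi+\kappa|x|^2$ is convex in $x$. By the three lines theorem,
$$g_x(y):=\Phi(x+iy)+\kappa|y|^2=\tau^{-1}\log\max_{t\in\R^k}|G_x(t+iy)|$$
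is convex in $y$. Hence $\Phi$ is $O(\kappa)$-Lipschitz on bounded sets. It is plurisubharmonic, being a continuous supremum of the functions $u(z+t)-\kappa|t|^2$.

\emph{Step 2: local spectra are large.} For $\dist(x,\Omega)\le1$ let
$$S_x=\{\zeta\in\R^k:g_x(y)+2\pi\zeta\cdot y\ge g_x(0)-\beta\text{ for all }|y|\le1\}.$$
This is a nonempty compact convex subset of $\B(O(\kappa))$. We claim that
\begin{equation}\label{eqn:S}
|S_x|\ge\rho_\epsilon(x)-\epsilon\qquad\text{if }\Phi(x)\ge2-C_*.
\end{equation}
For $\vartheta\in[0,1]^k$ consider the periodic function
$$p(s)=\sum_{a\in\Z^k}G_x\Big(\frac{s+a}n\Big)\e(-\vartheta\cdot(s+a)).$$
The mean of $\e(\vartheta\cdot s)p(s)$ over $\vartheta$ is $G_x(s/n)$. So we can fix $\vartheta$ with $\|p\|\ge e^{\tau\Phi(x)}$.

For $|y|\le1$ we have $\int|G_x(t+iy)|\,dt\ll e^{\tau g_x(y)}$, because $g_x\ge-O(\kappa)$ and the Gaussian factor dominates outside a fixed ball. Shifting the contour in $\hat p(\xi)=n^k\int G_x(t)\e(-n(\xi+\vartheta)\cdot t)\,dt$ gives
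$$|\hat p(\xi)|\le e^{O(n)}\exp\big(\tau(g_x(y)+2\pi\xi\cdot y/R)\big),\qquad|y|\le1.$$
For $\xi\notin RS_x$, a suitable $y$ makes this at most $e^{O(n)+\tau(\Phi(x)-\beta)}$. For $|\xi|\ge C\kappa R$, the choice $y=-\xi/|\xi|$ gains a further factor $e^{-|\xi|}$. Since $n=o(\beta\tau)$, the part $p_1$ of $p$ with spectrum in $RS_x$ satisfies
$$\|p-p_1\|\le e^{\tau(\Phi(x)-\beta/2)}.$$

Let $c\in nW_\epsilon(x)\cap\Z^d$, $a\in\Z^k$ and $t=(a+Xc)/n$. If $|t-x|\le\epsilon$, then $(a,c)\in n\Sigma$, so $|G_x(t)|\le e^{-C_*\tau}$. Otherwise $|G_x(t)|\le e^{-\tau\kappa|t-x|^2/2}$, since $\kappa\epsilon^2\to\infty$. Summing over $a$, we get $|p(Xc)|\le e^{(1-C_*)\tau}\le e^{\tau(\Phi(x)-1)}$. Therefore $p_1\neq0$ and $|p_1(Xc)|\le4e^{-\beta\tau/2}\|p_1\|$ for all such $c$. As $L_0n^\eta=o(\beta\tau)$, Lemma~\ref{lem:sharp} forces \eqref{eqn:S}.

\emph{Step 3: Monge-Amp\`ere mass.} Mollify $\Phi$ at scale $\epsilon^4$ in $x$ and at scale $\beta^2$ in $y$, and call the result $\Psi$. It is smooth and plurisubharmonic. On bounded sets $|\Psi-\Phi|\ll\epsilon$ and $|\nabla\Psi|\ll\kappa$, and the second derivatives of $\Psi$ involving some $x_j$ are $O(\kappa\epsilon^{-4})$. We have
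$$(dd^c\Psi)^k=\frac{k!}{(2\pi)^k}\det\mathcal L\,dx\,dy,\qquad\mathcal L=4\Big(\frac{\partial^2\Psi}{\partial z_i\partial\bar z_j}\Big).$$

Fix $x\in\Omega$ with $\Psi(x)\ge3-C_*$. The function $\Psi(x+iy)+\kappa|y|^2$ is convex in $y$. On $|y|\le1$ it lies within $\beta$ of a finite convex combination $\sum a_jg_{x_j}(y)$ with $|x_j-x|\le\epsilon^4$. By \eqref{eqn:S} and the Brunn-Minkowski inequality, $S=\sum a_jS_{x_j}$ has volume at least $\rho_{2\epsilon}(x)-\epsilon$.

Put $f(y)=\Psi(x+iy)+(\kappa+1)|y|^2$, a strictly convex function. For $\zeta\in S$ and $|y|=r$,
$$f(y)+2\pi\zeta\cdot y\ge f(0)-3\beta+r^2>f(0).$$
So $\nabla f$ takes the value $-2\pi\zeta$ in $|y|<r$, and $\int_{|y|<r}\det D^2f\ge(2\pi)^k|S|$.

We have $\mathcal L\ge0$ and $\|\mathcal L-D^2f\|\le b$ with $b\ll\kappa\epsilon^{-4}$. Let $\lambda_j$ be the eigenvalues of $D^2f$, and $s_{k-1}$ their elementary symmetric function of degree $k-1$. By Weyl's inequalities,
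$$\det\mathcal L\ge\prod_j(\lambda_j-b)_+\ge\det D^2f-b\,s_{k-1}.$$
The injective map $y\mapsto\nabla f(y)+\kappa y/r$ sends $\B(r)$ into $\B(O(\kappa))$, and its Jacobian is at least $\kappa s_{k-1}/r$. Hence $\int_{|y|<r}s_{k-1}\ll\kappa^{k-1}r$. Since $r$ is a negative power of $n$, up to a constant, we obtain
\begin{equation}\label{eqn:mass}
\frac{k!}{(2\pi)^k}\int_{|y|<r}\det\mathcal L(x+iy)\,dy\ge k!\rho_{2\epsilon}(x)-O(\epsilon).
\end{equation}

\emph{Step 4: comparison.} Put
$$U_t=\{z\in\C^k:\Psi(z)>(1-\delta/2)\phi(z)-t\},\qquad a(t)=\sigma(U_t).$$
The sets $U_t$ are bounded, by the growth of $\Phi$ and $\phi$. By (R), $u$ is bounded below by a constant on half of a fixed ball on which $\rho_0\gg1$. So there are constants $t_0,a_0>0$, independent of $C_*$, with $a(t_0)\ge a_0$. We take $C_*=t_0+4+\|\phi\|_\Omega$.

Let $t_0\le t\le t_0+1$ and $x\in\Omega\cap U_{t-\epsilon}$. Then \eqref{eqn:mass} holds at $x$. Moreover $x+iy\in U_t$ for $|y|<r$, by the gradient bound for $\Psi$ and the H\"older continuity of $\phi$. Thus (C) gives
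$$a(t-\epsilon)-O(\epsilon)\le\int_{U_t}(dd^c\Psi)^k\le(1-\delta/2)^ka(t).$$
Hence $a(t)-a(t-\epsilon)\ge a_0\delta/4$. Adding $\lfloor1/\epsilon\rfloor$ of these inequalities gives $a(t_0+1)\gg1/\delta$. This contradicts $a\le\theta^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the upper bound in Theorem~\ref{thm:mult}]
Fix $B\ge1$ and put
$$h=\lceil n\ell^{-B}\rceil,\qquad N=n+h,\qquad t=\big\lfloor(1-(\log N)^{-mB-1})\theta N^{m/k}\big\rfloor.$$
By Proposition~\ref{prop:key}, applied with $N$ in place of $n$, the polynomials
$$F^*(w)=\sum_{\alpha\in N\Sigma\cap\Z^m}\overline{F(A\alpha/N)}\,w^\alpha,\qquad F\in\PP_t(k),$$
form a subspace of $\PP_N(m)$ of dimension $\binom{t+k}k$. Its codimension is $O(n^m\ell^{-mB-1})$, which is less than $\dim\PP_h(m)$. So for every nonzero $P\in\PP_n(m)$ there are nonzero $Q\in\PP_h(m)$ and $F\in\PP_t(k)$ with $PQ=F^*$.

Let $g=(PQ)\circ\exp_X$, and let $\|PQ\|_2$ be the Euclidean norm of the coefficients of $PQ$. Since $w^\alpha\circ\exp_X=e^{A\alpha\cdot z}$,
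\begin{equation}\label{eqn:oper}
\Big(F\Big(\frac1N\frac{\partial}{\partial z}\Big)g\Big)(0)=\sum_\alpha|F(A\alpha/N)|^2=\|PQ\|_2^2>0.
\end{equation}
Thus $g$, and with it $P\circ\exp_X$, vanishes at $0$ to order at most $t=\theta\tau(1+O(\ell^{-B}))$. This is the upper bound in Theorem~\ref{thm:mult}.

By \eqref{eqn:oper}, Cauchy's estimates and Proposition~\ref{prop:key},
\begin{align*}
\|PQ\|_2^2&\le\binom{t+k}k\Big(\frac tN\Big)^t\|F\|_{\Delta^k}\|g\|_{\Delta^k}\\
&\le e^{O(\tau)}\Big(\frac tN\Big)^t\|PQ\|_2\,\|P\|_K\|Q\|_K.
\end{align*}
We have $\|Q\|_K\le e^{O(n)}\|Q\|_{\Delta^m}$. On $\PP_N(m)$, the Mahler measure agrees with $\|\cdot\|_2$ and with $\|\cdot\|_{\Delta^m}$ up to factors $e^{O(n)}$ \cite{Ma62}. As it is multiplicative, $\|P\|_{\Delta^m}\|Q\|_{\Delta^m}\le e^{O(n)}\|PQ\|_2$. Therefore
$$e_n(X)\le t\log\frac tN+O(\tau)=\frac dk\,\theta\,n^{m/k}\log n+O(n^{m/k}).\qedhere$$
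\end{proof}

\section{Lower estimate and exceptional matrices}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and of the lower bound in Theorem~\ref{thm:mult}]
Let $n$ be large and $t=\lfloor\theta n^{m/k}\rfloor-k$. Vanishing to order $t$ at a point of $\C^k$ amounts to
$$\binom{t+k-1}k\le\frac{n^m}{m!}<\dim\PP_n(m)$$
linear conditions. So for some nonzero $P\in\PP_n(m)$ the function $f=P\circ\exp_X$ vanishes at $0$ to order at least $t$, and $\omega_n(X)\ge t$. For $r\ge1$ the Schwarz lemma gives
$$\|P\|_K=\|f\|_{\Delta^k}\le r^{-t}\|f\|_{r\Delta^k}\le r^{-t}e^{O(nr)}\|P\|_{\Delta^m}.$$
The choice $r=t/n$ yields $e_n(X)\ge t\log(t/n)-O(t)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Choose a Diophantine row vector ${\bf y}\in\R^{d-1}$ and a Diophantine column vector ${\bf y}'\in\R^{k-1}$, and put
$$X=\begin{pmatrix}{\bf y}&0\\0&{\bf y}'\end{pmatrix}.$$
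Let $0\ne{\bf q}\in\Z^d$. A polynomial lower bound for $\dist(X{\bf q},\Z^k)$ comes from the first coordinate if $(q_1,\dots,q_{d-1})\ne0$, and from the second coordinate otherwise. The same argument applies to $X^T$.

Polynomials in the variables $w_1,w_{k+1},\dots,w_{m-1}$ see only the exponential curve of ${\bf y}$. Theorem~\ref{thm:lower} for that curve gives
$$e_n(X)\ge e_n({\bf y})\ge\frac{d-1}{d!}\,n^d\log n-O(n^d).$$
Unless $k=d=2$ we have $d>m/k$, so \eqref{eqn:main} fails. If $k=d=2$, both exponents equal $2$, but the constant here is $\frac12$ while the constant in \eqref{eqn:main} is $1/\sqrt{12}$.
\end{proof}

\end{document}
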